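\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{A short proof that three permutations do not force quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set $S$ of permutations is called forcing if a sequence of permutations must be quasirandom as soon as the density of each $\pi\in S$ in it tends to $1/|\pi|!$. Kure\v{c}ka proved that a forcing set has at least four elements, whatever their orders. We give a short proof of this theorem. We perturb the uniform permuton by polynomials, and a change of variables then reduces the problem to counting the terms in a single polynomial identity.
\end{abstract}

\section{Introduction}
\label{sec:intro}

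A large combinatorial structure is \emph{quasirandom} if its statistics resemble those of a random structure of the same kind. The subject goes back to the work of R\"odl~\cite{Rod86}, Thomason~\cite{Tho87}, and Chung, Graham and Wilson~\cite{ChuGW89} on graphs, where just two statistics, the densities of edges and of four-cycles, guarantee quasirandomness. This paper concerns the number of statistics needed in the case of permutations.

A permutation $\pi$ of \emph{order} $|\pi|=k$ is a bijection of a linearly ordered $k$-element set to itself. Its \emph{density} $d(\pi,\Pi)$ in a permutation $\Pi$ is the proportion of $k$-element sets of positions on which the values of $\Pi$ are ordered in the same way as those of $\pi$; the density is zero if $|\Pi|<k$. A sequence $\{\Pi_i\}_{i\in\N}$ is \emph{quasirandom} if
\begin{equation}
\label{eq:quasirandom}
d(\pi,\Pi_i)\to\frac{1}{|\pi|!}
\end{equation}
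for every permutation $\pi$. A set $S$ is \emph{forcing} if the validity of \eqref{eq:quasirandom} for all $\pi\in S$ already implies that the sequence is quasirandom.

Answering a question of Graham (see~\cite{Coo04}), Kr\'al' and Pikhurko~\cite{KraP13} showed that the permutations of order four form a forcing set; in statistics, this goes back to Yanagimoto~\cite{Yan70}. Forcing sets of size eight were found by Bergsma and Dassios~\cite{BerD14} and by Chan et al.~\cite{ChaKNPSV20}, and one of size six by Crudele, Dukes and Noel~\cite{CruDN24}. Kr\'al', Lee and Noel~\cite{KraLN24} proved that at least five permutations are needed if all of them have order four. For unrestricted orders, the best lower bound we know of (see the survey~\cite{BorFW26}) is the following.

\begin{theorem}[Kure\v{c}ka~\cite{Kur22}]
\label{thm:main}
No set of at most three permutations, of equal or different orders, is forcing.
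\end{theorem}

We give a simpler proof of Theorem~\ref{thm:main}. From~\cite{Kur22} we keep the principle that, by the Implicit Function Theorem, the densities of the permutations in a forcing set have linearly dependent gradients at the uniform permuton. Most of~\cite{Kur22} is spent on computing these gradients and on analysing their dependencies, and we replace both parts.

Section~\ref{sec:preliminaries} recalls the background on permutation limits. In Section~\ref{sec:perturbation}, we perturb the uniform permuton by polynomials instead of step functions. The gradient is then read off from one integral, with no passage to ever finer grids, no error estimates and no compactness argument. In Section~\ref{sec:finish}, we use a substitution that turns the gradient into a polynomial with one monomial for each point of the permutation. Counting monomials then takes the place of the coefficient formulas, mirror polynomials and cover matrix lemmas of~\cite{Kur22}. Permutations of order at most three are handled by the same perturbation lemma, so no separate construction is required.

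\section{Preliminaries}
\label{sec:preliminaries}

In formulas, a permutation of order $n+1$ acts on $\{0,\ldots,n\}$; specific permutations keep their usual names, such as $12$ or $132$. We use the \emph{Bernstein polynomials}
\[
b_{n,i}(x)=\binom{n}{i}x^i(1-x)^{n-i},\qquad 0\le i\le n.
\]
For fixed $n$, they form a basis of the polynomials of degree at most $n$, their sum is $1$, and each has integral $1/(n+1)$ over $[0,1]$. We write $\langle f,g\rangle$ for the integral of $fg$ over $[0,1]^2$.

A \emph{permuton} is a Borel probability measure $\mu$ on $[0,1]^2$ both of whose marginals are uniform. The density $d(\pi,\mu)$ is the probability that $|\pi|$ independent points drawn from $\mu$, read from left to right, have their heights ordered as in $\pi$. The \emph{uniform permuton} is the Lebesgue measure. We need two basic facts on permutation limits, due to Hoppen, Kohayakawa, Moreira, R\'ath and Sampaio~\cite{HopKMRS13}; see~\cite{KraP13} for the formulation with measures.

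\begin{lemma}[\cite{HopKMRS13}]
\label{lma:limits}
For every permuton $\mu$, there are permutations $\Pi_i$ with $|\Pi_i|\to\infty$ such that $d(\pi,\Pi_i)\to d(\pi,\mu)$ for all $\pi$. If $d(\pi,\mu)=1/|\pi|!$ for all $\pi$, then $\mu$ is uniform.
\end{lemma}

Consequently, $S$ is not forcing if some non-uniform permuton $\mu$ satisfies $d(\pi,\mu)=1/|\pi|!$ for all $\pi\in S$.

\section{Perturbing the uniform permuton by polynomials}
\label{sec:perturbation}

In this section, we derive a necessary condition for a set to be forcing. Let $V$ be the vector space of real polynomials $f(x,y)$ such that $\int_0^1 f(x,y)\,dx$ and $\int_0^1 f(x,y)\,dy$ vanish identically. If $f\in V$ and $|f|\le1$ on $[0,1]^2$, then $\mu_f=(1+f)\,dx\,dy$ is a permuton, and it is uniform only if $f=0$. For a permutation $\pi$ of order $n+1$, put
\[
G_\pi(x,y)=\sum_{i=0}^n b_{n,i}(x)\,b_{n,\pi(i)}(y).
\]
Up to normalization, this polynomial occurs in the central limit theorem for pattern counts of Janson, Nakamura and Zeilberger~\cite{JanNZ15}, and its mixed derivative is the gradient polynomial of~\cite{Kur22}.

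\begin{lemma}
\label{lma:perturb}
Let $S$ be a non-empty finite set of permutations and let $U$ be an infinite-dimensional subspace of $V$. Suppose that the functionals $f\mapsto\langle f,G_\pi\rangle$, $\pi\in S$, are linearly independent on $U$. Then there is a non-zero $f\in U$ such that $|f|\le1$ on $[0,1]^2$ and $d(\pi,\mu_f)=1/|\pi|!$ for all $\pi\in S$.
\end{lemma}

\begin{proof}
If $|\pi|=n+1$, then $d(\pi,\mu_f)$ is given by the expression
\[
h_\pi(f)=(n+1)!\int_{\substack{0<x_0<\dots<x_n<1\\ 0<y_0<\dots<y_n<1}}\ \prod_{i=0}^n\bigl(1+f(x_i,y_{\pi(i)})\bigr),
\]
which makes sense for every $f\in V$. Once $x_i=x$ is fixed, the other $x$-coordinates range over a set of volume
\[
\frac{x^i}{i!}\cdot\frac{(1-x)^{n-i}}{(n-i)!}=\frac{b_{n,i}(x)}{n!},
\]
and likewise for the $y$-coordinates. Expanding the product therefore gives
\begin{equation}
\label{eq:expansion}
h_\pi(f)=\frac{1}{|\pi|!}+\frac{n+1}{n!}\,\langle f,G_\pi\rangle+(\text{terms of degree at least two in }f).
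\end{equation}

Let $s=|S|$. By assumption, there are $f_1,\ldots,f_s\in U$ for which the $s\times s$ matrix with entries $\langle f_j,G_\pi\rangle$ is invertible. Choose $f_0\in U$ outside their span and write $f=z_0f_0+\dots+z_sf_s$. The conditions $h_\pi(f)=1/|\pi|!$, $\pi\in S$, are $s$ polynomial equations in $z\in\R^{s+1}$. By \eqref{eq:expansion}, they hold at $z=0$, and their Jacobian matrix with respect to $z_1,\ldots,z_s$ is invertible there. The Implicit Function Theorem provides solutions with $z_0\ne0$ arbitrarily close to the origin. Any sufficiently close one gives the required $f$.
\end{proof}

\begin{lemma}
\label{lma:constant}
If a non-empty finite set $S$ is forcing, then there are reals $t_\pi$, not all zero, such that $\sum_{\pi\in S}t_\pi G_\pi$ is constant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lma:perturb} with $U=V$, some non-trivial combination $G=\sum t_\pi G_\pi$ is orthogonal to $V$. Integrating $G_\pi$ in either variable gives $1/|\pi|$, so $G-c\in V$ for $c=\sum t_\pi/|\pi|$. Constants are also orthogonal to $V$. Hence $G-c$ is orthogonal to itself, and so $G=c$.
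\end{proof}

\section{Constant combinations of three polynomials}
\label{sec:finish}

We now show that the condition of Lemma~\ref{lma:constant} can be met by three permutations only if their orders are small, and we deduce Theorem~\ref{thm:main}. The division into cases by orders, and the argument for equal orders, follow~\cite{Kur22}. Up to scaling of rows and columns, the coefficients of the polynomials $W^{n-m}Q_\tau$ below form the fuzzy permutation matrices of~\cite{CruDN24}. Their non-zero and repeated entries are counted for similar purposes in~\cite{CruDN24,CooD26}.

\begin{lemma}
\label{lma:orders}
Let $S$ consist of one, two or three permutations, each of order at least two. If $\sum_{\pi\in S}t_\pi G_\pi$ equals a constant $c$ and every $t_\pi$ is non-zero, then every permutation in $S$ has order at most $|S|$.
\end{lemma}

\begin{proof}
Let $n+1$ be the largest order in $S$, let $T\subseteq S$ consist of the permutations of this order, and suppose for a contradiction that $n\ge|S|$. Put $W=(1+x)(1+y)$. For any permutation $\pi$ of order $m+1$,
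\[
G_\pi\Bigl(\frac{x}{1+x},\frac{y}{1+y}\Bigr)=\frac{Q_\pi}{W^m},
\qquad\text{where}\quad
Q_\pi=\sum_{i=0}^m\binom{m}{i}\binom{m}{\pi(i)}x^iy^{\pi(i)}.
\]
Making this substitution in $\sum t_\pi G_\pi=c$ and multiplying by $W^n$, we obtain the polynomial identity
\begin{equation}
\label{eq:identity}
R:=\sum_{\pi\in T}t_\pi Q_\pi=cW^n-\sum_{\tau\in S\setminus T}t_\tau W^{n+1-|\tau|}Q_\tau.
\end{equation}
By \emph{row $i$} of a polynomial we mean the coefficient of $x^i$, which is a polynomial in $y$; its \emph{terms} are its monomials with non-zero coefficients. Every row of $R$ has at most $|T|$ terms. The right side of \eqref{eq:identity} vanishes at $y=-1$, so no row of $R$ has exactly one term. Hence $|T|\ge2$.

Suppose that $T=S$, and choose $i$ such that the values $\pi(i)$, $\pi\in S$, are not all equal. As $|S|\le3$, one of these values occurs only once. Thus row $i$ of $R$ has at least one and at most $|S|\le n$ terms. But this row equals $c\binom{n}{i}(1+y)^n$, which has either no terms or $n+1$ of them.

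We are left with the case where $|T|=2$, $S\setminus T=\{\tau\}$ and $n\ge3$. Rescale so that $t_\tau=1$, and write $Q_\tau=\sum_{i=0}^m q_ix^iy^{\tau(i)}$, where $1\le m<n$ and all $q_i$ are positive. Row $0$ of $R$ is
\[
(1+y)^{n-m}\bigl(c(1+y)^m-q_0y^{\tau(0)}\bigr).
\]
It is non-zero, because its second factor does not vanish at $y=-1$. A non-zero polynomial with at most two terms has no multiple root other than $0$, so $n-m=1$. Therefore $R=cW^n-WQ_\tau$, and rows $0$, $1$ and $n$ of $WQ_\tau$ are, respectively,
\[
q_0(1+y)y^{\tau(0)},\qquad
(1+y)\bigl(q_0y^{\tau(0)}+q_1y^{\tau(1)}\bigr),\qquad
q_m(1+y)y^{\tau(m)}.
\]
The middle one has at least three terms, since $q_0,q_1>0$ and $\tau(0)\ne\tau(1)$. As the rows of $R$ have at most two terms, it follows that $c\ne0$.

Finally, rows $0$ and $n$ of $R$ both have the form $c(1+y)^n-q(y^a+y^{a+1})$, with $a=\tau(0)$ and $a=\tau(m)$, respectively. Of the $n+1\ge4$ terms of $c(1+y)^n$, at most two survive, so both $y^a$ and $y^{a+1}$ must cancel. This gives $\binom{n}{a}=\binom{n}{a+1}$, that is, $a=(n-1)/2$. Hence $\tau(0)=\tau(m)$, which is impossible since $m\ge1$.
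\end{proof}

The remaining ingredient is the known fact that permutations of order at most three do not force quasirandomness~\cite{Yan70,KraP13}. As in~\cite{KraP13}, reflections reduce it to a single equation; we solve that equation with Lemma~\ref{lma:perturb}.

\begin{lemma}
\label{lma:small}
Every forcing set contains a permutation of order at least four.
\end{lemma}

\begin{proof}
Let $U$ consist of all $f\in V$ with $f(x,y)=f(1-x,y)=f(x,1-y)$. This space is infinite-dimensional, as it contains $p_j(x)p_j(y)$ for every $j\ge1$, where $p_j(x)=(2x-1)^{2j}-1/(2j+1)$. Moreover,
\[
\bigl\langle p_1(x)p_1(y),G_{123}\bigr\rangle=\sum_{i=0}^2\Bigl(\int_0^1p_1(x)\,b_{2,i}(x)\,dx\Bigr)^2>0,
\]
because $p_1$ is a non-zero linear combination of the $b_{2,i}$ and so cannot be orthogonal to all of them. Lemma~\ref{lma:perturb}, applied to $U$ and $\{123\}$, gives a non-zero $f\in U$ with $d(123,\mu_f)=1/6$.

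Since $\mu_f$ is invariant under both reflections, $d(\cdot,\mu_f)$ is constant on each of the sets $\{12,21\}$, $\{123,321\}$ and $\{132,231,213,312\}$. The densities of the permutations of any given order add up to one, so $d(\pi,\mu_f)=1/|\pi|!$ whenever $|\pi|\le3$. As $\mu_f$ is not uniform, no set of such permutations is forcing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $S$ is forcing and $|S|\le3$. Condition \eqref{eq:quasirandom} always holds for the permutation of order one, and it holds for $12$ if and only if it holds for $21$. We may therefore assume that all orders in $S$ are at least two and that $S$ does not contain both $12$ and $21$.

Take coefficients $t_\pi$ as in Lemma~\ref{lma:constant} and let $S'=\{\pi\in S:t_\pi\ne0\}$, a non-empty set. By Lemma~\ref{lma:orders}, every $\pi\in S'$ satisfies $2\le|\pi|\le|S'|\le3$. In particular, $S'$ omits the permutation of order at least four that $S$ contains by Lemma~\ref{lma:small}. Thus $|S'|=2$ and both its elements have order two. So $S'=\{12,21\}$, contrary to our assumption.
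\end{proof}

\begin{thebibliography}{99}

\bibitem{BerD14}
W.~Bergsma and A.~Dassios.
A consistent test of independence based on a sign covariance related to Kendall's tau.
\emph{Bernoulli}, 20:1006--1028, 2014.

\bibitem{BorFW26}
J.~Borga, V.~F\'eray, and P.~Winkler.
Permutons.
arXiv:2611.12104, 2026.

\bibitem{ChaKNPSV20}
T.~F.~N. Chan, D.~Kr\'al', J.~A. Noel, Y.~Pehova, M.~Sharifzadeh, and J.~Volec.
Characterization of quasirandom permutations by a pattern sum.
\emph{Random Structures Algorithms}, 57:920--939, 2020.

\bibitem{ChuGW89}
F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson.
Quasi-random graphs.
\emph{Combinatorica}, 9:345--362, 1989.

\bibitem{CooD26}
J.~Cooper and P.~J. Dukes.
Fuzzy latin squares and balanced permutation pattern statistics.
arXiv:2608.05335, 2026.

\bibitem{Coo04}
J.~N. Cooper.
Quasirandom permutations.
\emph{J. Combin. Theory Ser. A}, 106:123--143, 2004.

\bibitem{CruDN24}
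G.~Crudele, P.~Dukes, and J.~A. Noel.
Six permutation patterns force quasirandomness.
\emph{Discrete Analysis}, 2024:8, 26 pp.

\bibitem{HopKMRS13}
C.~Hoppen, Y.~Kohayakawa, C.~G. Moreira, B.~R\'ath, and R.~M. Sampaio.
Limits of permutation sequences.
\emph{J. Combin. Theory Ser. B}, 103:93--113, 2013.

\bibitem{JanNZ15}
S.~Janson, B.~Nakamura, and D.~Zeilberger.
On the asymptotic statistics of the number of occurrences of multiple permutation patterns.
\emph{J. Comb.}, 6:117--143, 2015.

\bibitem{KraLN24}
D.~Kr\'al', J.-B. Lee, and J.~A. Noel.
Forcing quasirandomness with 4-point permutations.
arXiv:2407.06869, 2024.

\bibitem{KraP13}
D.~Kr\'al' and O.~Pikhurko.
Quasirandom permutations are characterized by 4-point densities.
\emph{Geom. Funct. Anal.}, 23:570--579, 2013.

\bibitem{Kur22}
M.~Kure\v{c}ka.
Lower bound on the size of a quasirandom forcing set of permutations.
\emph{Combin. Probab. Comput.}, 31:304--319, 2022. arXiv:2011.09434.

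\bibitem{Rod86}
V.~R\"odl.
On universality of graphs with uniformly distributed edges.
\emph{Discrete Math.}, 59:125--134, 1986.

\bibitem{Tho87}
A.~Thomason.
Pseudo-random graphs.
\emph{Ann. Discrete Math.}, 33:307--331, 1987.

\bibitem{Yan70}
T.~Yanagimoto.
On measures of association and a related problem.
\emph{Ann. Inst. Statist. Math.}, 22:57--63, 1970.

\end{thebibliography}

\end{document}
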